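\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\newtheorem*{ThmF}{Theorem F}
\newtheorem*{ThmG}{Theorem G}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbf{B}^{n}}
\newcommand{\Sp}{\mathbf{S}^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Riesz conjugate function theorems for quasiregular mappings]{Riesz conjugate function theorems for quasiregular mappings: valence, Heinz's inequality and counterexamples}
\author{Claude}
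\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H10, 30C65}
\keywords{Riesz type theorem, quasiregular mapping, mean valence, Heinz's inequality}

\begin{abstract}
Let $f=(f_1,\ldots,f_n)$ be a $K$-quasiregular mapping of the unit ball of $\R^n$. We ask when $f_1\in\HH^p$ forces $f\in\HH^p$. First, we prove that it does for $p>(n-1)K$ if $f$ has finite mean valence, in particular if it has bounded multiplicity. This exponent is sharp and does not depend on the valence. The result was known for injective mappings. Second, we remove two hypotheses from the theorem of Chen, Huang, Wang and Xiao on mappings satisfying Heinz's inequality, and obtain an explicit constant of the right order in $p$. Finally, we show that without an additional hypothesis the implication fails for every $p<\infty$, both for $n=2$, $K>1$, and for $n=3$, $K$ large. In the plane it already fails if the mean valence is allowed to tend to infinity arbitrarily slowly.
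\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main results}

Throughout, $n\ge2$, $\B(x,t)$ is the open ball of $\R^n$ with center $x$ and radius $t$, $\B=\B(0,1)$, $\D=\mathbf B^2$, and $e_1,\ldots,e_n$ is the standard basis. The normalized surface measure on $\Sp=\partial\B$ is denoted by $\sigma$. Constants $C$ may change from line to line.

\subsection{Hardy type spaces}
For a continuous mapping $f:\B\to\R^m$ and $0<p<\infty$, put
$$M_p(r,f)=\Big(\int_{\Sp}|f(r\zeta)|^p\,d\sigma(\zeta)\Big)^{1/p}\quad\text{and}\quad \|f\|_p=\sup_{0\le r<1}M_p(r,f).$$
We write $f\in\HH^p$ if $\|f\|_p<\infty$. The radial maximal function and the radial limit, where it exists, are
$$f^+(\zeta)=\sup_{0\le r<1}|f(r\zeta)|\quad\text{and}\quad f^*(\zeta)=\lim_{r\to1^-}f(r\zeta).$$
Our starting point is the theorem of M. Riesz \cite{Rie}.

\begin{ThmA}
If $f$ is analytic in $\D$ and $\operatorname{Re}f\in\HH^p$ for some $p\in(1,\infty)$, then $f\in\HH^p$.
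\end{ThmA}

\subsection{Quasiregular and quasiconformal mappings}
A continuous mapping $f=(f_1,\ldots,f_n)\in W^{1,n}_{\rm loc}$ is \emph{$K$-quasiregular} if $|Df|^n\le KJ_f$ almost everywhere, and \emph{$K$-quasiconformal} if it is also injective. Here $|Df|$ is the operator norm. The smallest singular value of $Df$ is at least $|Df|/K$, so
\begin{equation}\label{grad}
|\nabla f_j|\le|Df|\le K|\nabla f_1|\quad\text{a.e.},\qquad j=1,\ldots,n.
\end{equation}
Astala and Koskela proved a version of Theorem A with a loss in the exponent.

\begin{ThmB}{\rm(\cite[Theorem 6.2]{AK})}
If $f$ is quasiconformal in $\B$ and $f_1\in\HH^p$, then $f\in\HH^q$ for all $q<p$.
\end{ThmB}

They also observed that the quasiconformal mapping
\begin{equation}\label{ex}
\Phi_p(x)=\frac{(1-x_1,x_2,\ldots,x_n)}{|x-e_1|^{1+(n-1)/p}}
\end{equation}
is not in $\HH^p$, although its first coordinate is \cite[p.~36]{AK}. The dilatation of $\Phi_p$ tends to infinity with $p$, and they asked whether the loss disappears for $p>p_0(n,K)$. This was recently settled by J. Chen, S. Chen, Huang, Li and Wang.

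\begin{ThmC}{\rm(\cite[Theorem 1.1]{CCHLW})}
If $f$ is $K$-quasiconformal in $\B$, $p>(n-1)K$ and $f_1\in\HH^p$, then
$$\|f-f(0)+f_1(0)e_1\|_p\le C(n,K,p)\|f_1^*\|_{L^p(\Sp)}.$$
The bound $(n-1)K$ is sharp.
\end{ThmC}

For mappings that are not injective, Chen, Huang, Wang and Xiao posed the following problem \cite[Question 1.2]{CHWX}.

\begin{Ques}\label{Q}
Under what conditions on a $K$-quasiregular mapping $f$ of $\B$ is there $p_0=p_0(n,K)$ such that $f_1\in\HH^p$, $p>p_0$, implies $f\in\HH^p$?
\end{Ques}

Harmonic mappings were treated in \cite{LZ,Ka,CHWX}. We give two answers to Question \ref{Q}, and then show that some condition is needed.

\subsection{Quasiregular mappings of finite mean valence}
For a quasiregular mapping $f$ of $\B$ and $R>0$, let
$$v_f(R)=\frac1{|\B(0,R)|}\int_{\{|f|<R\}}J_f\,dx .$$
By the area formula, $v_f(R)$ is the average number of preimages of a point of $\B(0,R)$. For $N\ge1$ and $R_0\ge0$, let $\mathscr V_n(K,N,R_0)$ be the class of $K$-quasiregular mappings of $\B$ such that
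$$v_f(R)\le N\quad\text{for all }R>R_0 .$$
We say that such mappings have \emph{finite mean valence}. For analytic functions this notion goes back to Spencer (see \cite{Ha}). A related one was used for quasiregular mappings in \cite{Mi}. Our main result is the following.

\begin{Thm}\label{T1}
Let $f\in\mathscr V_n(K,N,R_0)$, and suppose that $f_1\in\HH^p$. Then $f^*$ exists almost everywhere, and the following hold with $C=C(n,K,N,p)$.
\begin{enumerate}
\item[$(\mathscr A_1)$] If $p>(n-1)K$, then $f\in\HH^p$, and
$$\|f\|_p\le\|f^+\|_{L^p(\Sp)}\le C\big(R_0+|f(0)-f_1(0)e_1|+\|f_1^*\|_{L^p(\Sp)}\big).$$
\item[$(\mathscr A_2)$] For every $p>0$,
$$\sup_{\lambda>0}\lambda^p\,\sigma\{f^+>\lambda\}\le C\big(R_0+|f(0)|+\|f_1\|_p\big)^p .$$
\end{enumerate}
The bound $(n-1)K$ is sharp for all $n$, $K$ and $N$.
\end{Thm}

By Fatou's lemma, $\|f_1^*\|_{L^p(\Sp)}\le\|f_1\|_p$. If $f$ takes each value at most $N$ times, then every translate of $f$ lies in $\mathscr V_n(K,N,0)$. This gives the next statement.

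\begin{Cor}\label{Cor}
Let $f$ be a $K$-quasiregular mapping of $\B$ which takes each value at most $N$ times. If $p>(n-1)K$ and $f_1\in\HH^p$, then
$$\|f-f(0)+f_1(0)e_1\|_p\le C(n,K,N,p)\|f_1^*\|_{L^p(\Sp)}.$$
\end{Cor}

\begin{Rem}
$(i)$ Theorem C is the case $N=1$ of Corollary \ref{Cor}. The proof in \cite{CCHLW} uses modulus estimates and the distortion theory of homeomorphisms. Ours uses rescaling and reflection, and does not rely on Theorem C. It does not give an explicit value of $C$.

$(ii)$ Statement $(\mathscr A_2)$ is a Kolmogorov type estimate which contains Theorem B.

$(iii)$ For a class of mappings of bounded multiplicity, Adamowicz and Caama\~no \cite{AC} showed that $f\in\HH^p$ if and only if the non-tangential maximal function of $f_1$ is in $L^p$. That condition is stronger than $f_1\in\HH^p$, as \eqref{ex} shows.
\end{Rem}

\subsection{Quasiregular mappings satisfying a one-sided Heinz inequality}
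The main theorem of \cite{CHWX} reads as follows. The term \emph{quasi-nearly subharmonic} refers to a sub-mean value inequality over balls which holds up to a constant factor.

\begin{ThmD}{\rm(\cite[Theorem 1.4]{CHWX})}
Let $f\in C^2(\B,\R^n)$ be $K$-quasiregular. Suppose that $0\le\langle f,\Delta f\rangle\le a\sum_j|\nabla f_j|^2$ for a constant $a$, that $f_1\Delta f_1\ge0$, and that $\Delta f_1^2$ is quasi-nearly subharmonic. If $p>1$ and $f_1\in\HH^p$, then $f\in\HH^p$.
\end{ThmD}

Two of these hypotheses are superfluous. Let $p^*=\max\{p,p/(p-1)\}$.

\begin{Thm}\label{T2}
Let $f\in C^2(\B,\R^n)$ be $K$-quasiregular, and suppose that for a constant $a\ge0$,
\begin{equation}\label{heinz}
\langle f,\Delta f\rangle\le a\sum_{j=1}^n|\nabla f_j|^2\quad\text{and}\quad f_1\Delta f_1\ge0 .
\end{equation}
Put $\Lambda^2=(1+a)\big(1+(n-1)K^2\big)$. Then for all $p\in(1,\infty)$ and $r\in[0,1)$,
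\begin{equation}\label{expl}
M_p^p(r,f)\le\big((p^*-1)\Lambda\big)^pM_p^p(r,f_1)+p|f(0)|^p .
\end{equation}
The last term can be dropped if $f(0)=f_1(0)e_1$. The implication from $f_1\in\HH^p$ to $f\in\HH^p$ fails for $p=1$ in every dimension, for a suitable $K$. It also fails if either inequality in \eqref{heinz} is omitted.
\end{Thm}

\begin{Rem}
The gain over Theorem D lies in the range $p>2$, since for $p\le2$ the argument of \cite{CHWX} does not use the two discarded hypotheses. The order of $p^*-1$ is optimal as $p\to1$ and as $p\to\infty$, because the best constant for analytic functions is $1/\sin(\pi/(2p^*))$ \cite{Es}. The proof adapts Burkholder's method, and for harmonic mappings \eqref{expl} is essentially his differential subordination theorem \cite{Bu}.
\end{Rem}

\subsection{General quasiregular mappings}
The best conceivable answer to Question \ref{Q} would be that no condition is needed. This is false. Moreover, in the plane no weaker growth restriction on $v_f$ can replace the one in Theorem \ref{T1}.

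\begin{Thm}\label{T3}
\begin{enumerate}
\item[$(\mathscr B_1)$] For every $K>1$, there is a smooth $K$-quasiregular mapping $f$ of $\D$ such that $f_1$ is harmonic and belongs to $\HH^p$ for all $p<\infty$, while $f$ belongs to no $\HH^q$, $q>0$.
\item[$(\mathscr B_2)$] Let $K>1$ and $p>1$, and let $\psi$ be nondecreasing and unbounded on $(0,\infty)$. There is a $K$-quasiregular mapping $f$ of $\D$ such that $f_1\in\HH^p$, $f\notin\HH^p$, and $v_f(R)\le\psi(R)$ for all large $R$.
\item[$(\mathscr B_3)$] There is a quasiregular mapping $f$ of $\mathbf B^3$ such that $f_1\in\HH^p$ for all $p<\infty$, while $f$ belongs to no $\HH^q$, $q>0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
By Theorem A, the restriction $K>1$ is necessary in the plane. For $n\ge3$ the dilatation cannot be close to $1$, since nonconstant quasiregular mappings of $\B$ with small dilatation are injective \cite{MS}. We do not construct counterexamples for $n\ge4$.
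\end{Rem}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}, respectively.

\section{The Riesz theorem for quasiregular mappings of finite mean valence}\label{S2}

We begin with the known results that the proof of Theorem \ref{T1} uses.

\begin{ThmE}
\begin{enumerate}
\item A nonconstant quasiregular mapping of a domain is open.
\item A locally bounded sequence of $K$-quasiregular mappings has a subsequence converging locally uniformly to a $K$-quasiregular mapping, possibly constant.
\item A $K$-quasiregular mapping is locally H\"older continuous with exponent $1/K$.
\item If $f$ is $K$-quasiregular near the closure of $\B(x,t)$ and $p>0$, then
$$\operatorname*{osc}_{\B(x,t/8)}f\le C(n,K,p)\Big(t^{-n}\int_{\B(x,t)}|f_1|^p\,dy\Big)^{1/p}.$$
\end{enumerate}
\end{ThmE}

For (1)--(3), see \cite[Chapters I, III and VI]{Ri}. Statement (4) is a form of the Hardy--Littlewood inequality of \cite{IN}. Indeed, $f_1$ is $\mathcal A$-harmonic, so the local boundedness and Caccioppoli estimates \cite[Chapters 3 and 14]{HKM} bound $\|\nabla f_1\|_{L^n(\B(x,t/4))}$ by the right-hand side. One then applies \eqref{grad} and the oscillation lemma for the monotone functions $f_j$.

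We also need a special case of a theorem of Goldstein, Haj\l asz and Pakzad.

\begin{ThmF}{\rm(\cite{GHP})}
A mapping $G\in W^{1,n}(\mathbf S^n,\mathbf S^n)$ with $|DG|^n\le KJ_G$ almost everywhere has a continuous representative.
\end{ThmF}

Let $M(r)=\max_{|x|\le r}|f(x)|$. By Theorem E(1), this maximum is attained on $|x|=r$.

\begin{Lem}\label{L1}
If $f$ is $K$-quasiregular in $\B$ and $p>0$, then
$$M(r)\le|f(0)|+C(n,K,p)\|f_1\|_p(1-r)^{-(n-1)/p}.$$
\end{Lem}

\begin{proof}
Fix $\zeta\in\Sp$, and let $d_i=(15/16)^i$ and $x_i=(1-d_i)\zeta$ for $i\ge0$. The ball $\B(x_i,d_i/2)$ lies in a spherical shell of thickness at most $d_i$, so the integral of $|f_1|^p$ over it is at most $Cd_i\|f_1\|_p^p$. By Theorem E(4), the oscillation of $f$ on $[x_i,x_{i+1}]$ is at most $Cd_i^{-(n-1)/p}\|f_1\|_p$. Summing over the $i$ with $d_i\ge1-r$ proves the lemma.
\end{proof}

Let $\pi:\R^n\cup\{\infty\}\to\mathbf S^n$ be the stereographic projection
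$$\pi(y)=\frac{(2y,|y|^2-1)}{1+|y|^2},$$
and orient $\mathbf S^n$ so that $\pi$ preserves orientation. The first part of the next lemma is a length--volume estimate of the kind used for quasiconformal mappings in \cite{AK}.

\begin{Lem}\label{L2}
Let $f\in\mathscr V_n(K,N,R_0)$.
\begin{enumerate}
\item If $1/2\le r<1$, $\lambda>0$ and $\lambda\ge\max\{R_0,M(r)\}$, then
$$\sigma\{f^+>2\lambda\}\le C(n)KN(1-r)^{n-1}.$$
\item The limit $f^*$ exists and is finite almost everywhere. If $R_0\le1$, then $\int_{\B}|D(\pi\circ f)|^n\,dx\le C(n)KN$, and $\pi\circ f^*$ is the Sobolev trace of $\pi\circ f$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $u=\min\{2\lambda,\max\{\lambda,|f|\}\}$. Then
$$\int_{\B}|\nabla u|^n\,dx\le K\int_{\{|f|<2\lambda\}}J_f\,dx\le C(n)KN\lambda^n .$$
For almost every $\zeta$ with $f^+(\zeta)>2\lambda$, the function $u$ increases by $\lambda$ along a subsegment of $[r\zeta,\zeta)$. H\"older's inequality gives
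$$\lambda^n\le(1-r)^{n-1}\int_r^1|\nabla u(t\zeta)|^n\,dt .$$
Integration over these $\zeta$ proves (1). In particular, $f^+<\infty$ almost everywhere.

For (2), we may divide $f$ by a constant and assume that $R_0\le1$. Then
$$\int_{\B}|D(\pi\circ f)|^n dx\le2^nK\int_{\B}\frac{J_f\,dx}{(1+|f|^2)^n}\le 2^nK\sum_{j\ge0}2^{-2nj}\int_{\{|f|<2^{j+1}\}}J_f\,dx,$$
which is at most $C(n)KN$. A continuous function in $W^{1,n}(\B)$ has radial limits almost everywhere, and they agree with its trace.
\end{proof}

The next proposition is the main step. It says that a point at which $|f|$ has a suitable peak forces $|f_1^*|$ to be large on a set of the expected size. For $0<\gamma<\beta<1/K$, put
$$\omega(t)=t^{-\beta}\ \ (0<t\le1),\qquad \omega(t)=t^{-\gamma}\ \ (t\ge1).$$
For $f\in\mathscr V_n(K,N,R_0)$, put $\varrho(f)=\max\{R_0,\,2|f(0)-f_1(0)e_1|\}$.

\begin{Pro}\label{P}
There is $\delta=\delta(n,K,N,\beta,\gamma)>0$ with the following property. Suppose that $f\in\mathscr V_n(K,N,R_0)$, $a\in\B$, $|f(a)|>\varrho(f)$, and
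\begin{equation}\label{peak}
|f(x)|\le2|f(a)|\,\omega\Big(\frac{1-|x|^2}{1-|a|^2}\Big)\quad\text{for all }x\in\B .
\end{equation}
Then
$$\sigma\{|f_1^*|>\delta|f(a)|\}\ge\delta(1-|a|^2)^{n-1}.$$
\end{Pro}

\begin{proof}
Suppose not. Then for each integer $i\ge1$ there are a mapping $f^{(i)}$ and a point $a_i$ which satisfy the hypotheses but not the conclusion with $\delta=1/i$. We may assume that $a_i\to a\in\overline{\B}$.

\smallskip
\noindent\textbf{Step 1. Rescaling.} Let $T_i$ be the hyperbolic translation of $\B$ with $T_i(0)=a_i$ and $T_i(-a_i)=0$. Writing $[x,a]=1+2\langle x,a\rangle+|x|^2|a|^2\le4$, we have
\begin{equation}\label{mob}
|DT_i(x)|=\frac{1-|T_i(x)|^2}{1-|x|^2}=\frac{1-|a_i|^2}{[x,a_i]} .
\end{equation}
The mappings $F^{(i)}=f^{(i)}\circ T_i/|f^{(i)}(a_i)|$ belong to $\mathscr V_n(K,N,1)$. They satisfy $|F^{(i)}(0)|=1$ and, by \eqref{peak} and \eqref{mob},
$$|F^{(i)}(x)|\le2\omega\big((1-|x|^2)/[x,a_i]\big).$$
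By Theorem E(2), a subsequence converges locally uniformly to a $K$-quasiregular mapping $F$ with $|F(0)|=1$ and
\begin{equation}\label{lim}
|F(x)|\le2\omega\Big(\frac{1-|x|^2}{[x,a]}\Big)\le8(1-|x|^2)^{-\beta}.
\end{equation}
By Lemma \ref{L2}(2), the mappings $G^{(i)}=\pi\circ F^{(i)}$ converge weakly in $W^{1,n}(\B)$ to $G=\pi\circ F$.

Since $T_i$ is a diffeomorphism of $\overline{\B}$, the trace of $G^{(i)}$ is
$$\pi\big((f^{(i)})^*\circ T_i/|f^{(i)}(a_i)|\big).$$
By \eqref{mob}, $\sigma(T_iE)\ge4^{1-n}(1-|a_i|^2)^{n-1}\sigma(E)$ for measurable $E\subset\Sp$. Also $|\pi_1(y)|\le\min\{1,2|y_1|\}$. Hence the trace of $G_1^{(i)}$ is bounded by $1$ in absolute value, and by $2/i$ outside a set of measure $4^{n-1}/i$. The trace operator is weakly continuous, so
\begin{equation}\label{trace}
G_1\ \text{has trace zero on }\Sp .
\end{equation}

\noindent\textbf{Step 2. The limit is not constant.} Suppose that $F\equiv c$. Then $|c|=1$, and $c_1=0$ by \eqref{trace}. If $|a|=1$, then \eqref{lim} gives
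$$|F(-ra)|\le2\omega\Big(\frac{1+r}{1-r}\Big)\to0\quad\text{as }r\to1,$$
which is impossible. If $|a|<1$, then $c$ is the limit of $F^{(i)}(-a_i)=f^{(i)}(0)/|f^{(i)}(a_i)|$. By the definition of $\varrho$, the component of this vector orthogonal to $e_1$ has length at most $1/2$. Hence $|c|\le1/2$, again a contradiction.

\smallskip
\noindent\textbf{Step 3. Reflection.} Let $\tau$ be the reflection of $\mathbf S^n$ which changes the sign of the first coordinate. Extend $G$ to $\R^n\cup\{\infty\}\cong\mathbf S^n$ by
$$G(x)=\tau\big(G(x/|x|^2)\big)\quad\text{for }|x|>1 .$$
By \eqref{trace}, the traces from the two sides of $\Sp$ agree, so the extension belongs to $W^{1,n}(\mathbf S^n,\mathbf S^n)$. We have composed with two anticonformal mappings, so $|DG|^n\le KJ_G$ almost everywhere. By Theorem F, $G$ is continuous, and hence $K$-quasiregular in conformal charts.

As $G$ is not constant, its image is open and compact. Therefore $G$ is onto, and $G(x_0)=\pi(\infty)$ for some $x_0$. Since $F$ is finite in $\B$ and $\tau$ fixes $\pi(\infty)$, we must have $|x_0|=1$. Theorem E(3) now gives, for $r$ close to $1$,
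$$\frac2{\sqrt{1+|F(rx_0)|^2}}=|G(rx_0)-G(x_0)|\le C(1-r)^{1/K}.$$
This contradicts \eqref{lim}, because $\beta<1/K$.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}
We may assume that $f\not\equiv0$. For integers $k\ge0$, put
$$q=\frac{n-1}p,\qquad m_k=M\big(\sqrt{1-2^{-k}}\big),\qquad \lambda_k=\max\{m_k,R_0\}.$$
Lemmas \ref{L1} and \ref{L2} give the existence of $f^*$ and the estimates
\begin{equation}\label{two}
m_k\le|f(0)|+C\|f_1\|_p2^{kq},\qquad \sigma\{f^+>2\lambda_k\}\le C2^{-k(n-1)},
\end{equation}
the second being trivial for $k=0$.

\smallskip
\noindent\textbf{Case 1.} $p>0$ is arbitrary.

By \eqref{two}, $2\lambda_k\le A2^{kq}$ with $A=C(R_0+|f(0)|+\|f_1\|_p)$. Given $\lambda\ge A$, choose $k$ with $A2^{kq}\le\lambda<A2^{(k+1)q}$. Then
$$\sigma\{f^+>\lambda\}\le C2^{-k(n-1)}\le C(A/\lambda)^p .$$
The same bound is obvious for $\lambda<A$. This proves $(\mathscr A_2)$.

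\smallskip
\noindent\textbf{Case 2.} $p>(n-1)K$, that is, $q<1/K$.

Let $b_k=2^{-kq}m_k$. By \eqref{two}, the sequence $(b_k)$ is bounded, and
\begin{equation}\label{pra}
\int_{\Sp}(f^+)^pd\sigma\le(2\lambda_0)^p+\sum_{k\ge0}(2\lambda_{k+1})^p\sigma\{f^+>2\lambda_k\}\le C\Big(R_0^p+\sum_{k\ge0}b_k^p\Big).
\end{equation}
We estimate the last sum by a discrete version of the method of P\'olya peaks. Put
$$\varepsilon=\tfrac12\min\{q,1/K-q\},\qquad\beta=q+\varepsilon,\qquad\gamma=q-\varepsilon .$$
Let $\mathcal P$ be the set of $k$ such that $b_j\le2^{\varepsilon|j-k|}b_k$ for all $j\ge0$, or equivalently,
\begin{equation}\label{pk}
m_j\le m_k\,\omega(2^{k-j})\quad\text{for all }j\ge0 .
\end{equation}
Given $j$, choose $k$ which maximizes $b_k2^{-\varepsilon|j-k|}$. This is possible because $(b_k)$ is bounded. Then $b_j\le2^{-\varepsilon|j-k|}b_k$, and for every $l\ge0$,
$$b_l\le2^{\varepsilon(|j-l|-|j-k|)}b_k\le2^{\varepsilon|l-k|}b_k .$$
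Thus $k\in\mathcal P$, and it follows that
\begin{equation}\label{sum}
\sum_{j\ge0}b_j^p\le\sum_{k\in\mathcal P}b_k^p\sum_{j\ge0}2^{-\varepsilon p|j-k|}\le C\sum_{k\in\mathcal P}b_k^p .
\end{equation}

The indices with $m_k\le\varrho(f)$ contribute at most $2\varrho(f)^p$ to the last sum. Let $\mathcal P'$ consist of the other indices in $\mathcal P$, and let $k\in\mathcal P'$. Choose $a$ with $1-|a|^2=2^{-k}$ and $|f(a)|=m_k$. If $2^{-j}\le1-|x|^2<2^{1-j}$, then $|f(x)|\le m_j$. Since $\omega$ is decreasing and $\omega(t/2)\le2\omega(t)$, \eqref{pk} implies \eqref{peak}. By Proposition \ref{P},
$$b_k^p=m_k^p2^{-k(n-1)}\le\delta^{-1}m_k^p\,\sigma\{|f_1^*|>\delta m_k\}.$$
By \eqref{pk} again, $m_j\le2^{-\gamma(k-j)}m_k$ whenever $j<k$ and $k\in\mathcal P$. Hence, for any $t\ge0$, the sum of $m_k^p$ over those $k\in\mathcal P$ with $m_k<t$ is at most $Ct^p$. Consequently,
$$\sum_{k\in\mathcal P'}b_k^p\le\frac1\delta\int_{\Sp}\ \sum_{k\in\mathcal P',\ \delta m_k<|f_1^*(\zeta)|}m_k^p\,d\sigma(\zeta)\le C\int_{\Sp}|f_1^*|^pd\sigma .$$
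Together with \eqref{pra} and \eqref{sum}, this proves $(\mathscr A_1)$.

Sharpness follows, as in \cite{CCHLW}, from \eqref{ex} with $p=(n-1)K$. The singular values of $D\Phi_p$ are then proportional to $1,\ldots,1,1/K$, so $\Phi_p\in\mathscr V_n(K,1,0)$. \qed

\section{The Riesz theorem for quasiregular mappings satisfying a one-sided Heinz inequality}\label{S3}

The proof of Theorem \ref{T2} rests on Burkholder's function
$$U(X,Y)=\big(Y-(p^*-1)X\big)(X+Y)^{p-1}=S^p-p^*XS^{p-1},\qquad S=X+Y .$$

\begin{ThmG}{\rm(\cite{Bu})}
For $1<p<\infty$ and $X,Y\ge0$,
$$Y^p-(p^*-1)^pX^p\le c_pU(X,Y),\quad\text{where }c_p=p(1-1/p^*)^{p-1}\le p .$$
\end{ThmG}

Since we have only an upper bound for $\langle f,\Delta f\rangle$, we need a function which is nondecreasing in $Y$. We therefore put
$$\widetilde U(X,Y)=U\big(X,\max\{Y,(p-2)X\}\big).$$
If $Y\le(p-2)X$, then $\widetilde U=-(p-1)^{p-1}X^p$. Elsewhere, $\widetilde U=U\le S^p-pXS^{p-1}\le Y^p$ by convexity. The left-hand side in Theorem G increases with $Y$, so
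\begin{equation}\label{maj}
Y^p-(p^*-1)^pX^p\le c_p\widetilde U(X,Y)\le pY^p .
\end{equation}

\subsection*{Proof of Theorem \ref{T2}}
For $\varepsilon>0$, let
$$X=\Lambda(f_1^2+\varepsilon)^{1/2},\qquad Y=(|f|^2+\varepsilon)^{1/2},\qquad Q=\Lambda^2|\nabla f_1|^2 .$$
By \eqref{grad}, $(1+a)\sum_j|\nabla f_j|^2\le Q$. Computing $\Delta X^2$ and $\Delta Y^2$ and using \eqref{heinz}, we get
\begin{equation}\label{sub}
|\nabla X|^2\le Q,\quad|\nabla Y|^2\le Q,\quad Y\Delta Y+|\nabla Y|^2\le Q\le X\Delta X+|\nabla X|^2 .
\end{equation}
In particular, $\Delta X\ge0$. We show that $V=\widetilde U(X,Y)$ is superharmonic.

\smallskip
\noindent\textbf{Case 1.} $1<p\le2$.

Here $\widetilde U=U$, $U_Y=pYS^{p-2}$, and $U_X=U_Y-p^*S^{p-1}\le-pXS^{p-2}$. The chain rule and \eqref{sub} give
\begin{align*}
\Delta V&=pS^{p-2}\big(|\nabla Y|^2-|\nabla X|^2\big)+p(p-2)YS^{p-3}|\nabla S|^2+U_X\Delta X+U_Y\Delta Y\\
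&\le pS^{p-2}\big(Y\Delta Y+|\nabla Y|^2-X\Delta X-|\nabla X|^2\big)\le0 .
\end{align*}

\noindent\textbf{Case 2.} $p>2$.

Now $U_X=-p(p-1)XS^{p-2}$ and $U_Y=pS^{p-2}(Y-(p-2)X)$. At points where $Y\ge(p-2)X$ we have $0\le U_Y/Y\le pS^{p-2}$, and therefore
\begin{align*}
\Delta[U(X,Y)]&=p(p-1)S^{p-2}\big(|\nabla Y|^2-|\nabla X|^2-X\Delta X\big)\\
&\qquad-p(p-1)(p-2)XS^{p-3}|\nabla S|^2+U_Y\Delta Y\\
&\le\big(Q-|\nabla Y|^2\big)\big(U_Y/Y-p(p-1)S^{p-2}\big)\le0 .
\end{align*}
On the set $\{Y\le(p-2)X\}$, $V$ agrees with the superharmonic function $-(p-1)^{p-1}X^p$. Since $U_Y=0$ on the line $Y=(p-2)X$, the gradient of $V$ is locally Lipschitz. Almost everywhere on each of the two sets, the second derivatives of $V$ equal those of the corresponding $C^2$ expression. Thus $\Delta V\le0$ almost everywhere, and $V$ is superharmonic.

\smallskip
In both cases, \eqref{maj} and the mean value inequality yield
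$$M_p^p(r,Y)-(p^*-1)^pM_p^p(r,X)\le c_pV(0)\le pY(0)^p .$$
Letting $\varepsilon\to0$ gives \eqref{expl}. If $f(0)=f_1(0)e_1$, then $Y(0)\le X(0)$, and so $V(0)\le0$.

It remains to verify the last two assertions. With $s=1+(n-1)/p$, the mapping \eqref{ex} satisfies
$$\Delta\Phi_p=s(s-n)|x-e_1|^{-2}\Phi_p .$$
Thus $\Phi_1$ is harmonic, which shows that $p=1$ is not admissible in any dimension. For $p>1$ we have $\langle\Phi_p,\Delta\Phi_p\rangle\le0$, so the second inequality in \eqref{heinz} cannot be omitted. Theorem \ref{T3}$(\mathscr B_1)$ shows that the first cannot be omitted either. \qed

\section{Failure of the Riesz theorem for general quasiregular mappings}\label{S4}

The examples in this section are obtained by adding a slow drift in one direction to a rapidly oscillating mapping. In the plane we use the following observation. If $G$ is holomorphic, $u$ is real and locally Lipschitz, $|c|=1$ and $0\le\kappa<1$, then
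\begin{equation}\label{pert}
|\nabla u|\le\kappa|G'|\quad\Longrightarrow\quad G+cu\ \text{ is }(1-\kappa)^{-1}\text{-quasiregular}.
\end{equation}
Indeed, $|\bar\partial(G+cu)|\le\frac\kappa2|G'|$ and $|\partial(G+cu)|\ge(1-\frac\kappa2)|G'|$.

Let $n_k=100^k$. Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$ and $|\eta'|\le2$. For $z\in\D$, put
$$F(z)=\sum_{k\ge1}\frac{z^{n_k}}k,\qquad w(z)=\sum_{k\ge1}\frac1{20k}\,\eta\Big(n_k\log\frac1{|z|}\Big).$$

\begin{Lem}\label{L3}
The function $w$ is smooth, radial, zero near the origin, and nondecreasing in $|z|$, with $w(z)\to\infty$ as $|z|\to1$. Moreover, $|\nabla w|\le|F'|$ in $\D$, and $|zF'(z)|\ge10$ wherever $\nabla w\ne0$. For every $c>0$,
$$\sup_{r<1}\int_{\mathbf S^1}e^{c|F(r\zeta)|}d\sigma(\zeta)<\infty .$$
\end{Lem}

\begin{proof}
The first assertion is clear. The gradient of $w$ vanishes outside the disjoint annuli $1\le n_k\log(1/|z|)\le2$. On the $k$-th annulus, using $k/(k-i)\le i+1$ for $1\le i<k$, we find
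$$|zF'(z)|\ge\frac{n_k}k\Big(e^{-2}-\sum_{i\ge1}\frac{i+1}{100^i}-\sum_{i\ge1}100^ie^{-100^i}\Big)\ge\frac{n_k}{10k}\ge|z||\nabla w(z)| .$$
Finally, $F$ is a lacunary series with square summable coefficients, so $\|F\|_q\le C\sqrt q$ for $q\ge2$ \cite[Chapter V, \S8]{Zy}. Expanding the exponential gives the last assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{T3}$(\mathscr B_1)$}
Let $\kappa=1-1/K$ and $f=F+i\kappa w$. By \eqref{pert} and Lemma \ref{L3}, $f$ is $K$-quasiregular, and $f_1=\operatorname{Re}F$ belongs to every $\HH^p$. On each circle $|z|=r$, we have $|F|\le2\|F\|_2$ on a set of measure at least $3/4$. On that set $|f|\ge\kappa w(r)-2\|F\|_2$. Hence $M_q(r,f)\to\infty$ for every $q>0$. \qed

\subsection*{Proof of Theorem \ref{T3}$(\mathscr B_2)$}
Put $\alpha=1/p<1$, and fix $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)^{-1}\le K$. Let $\Pi$ be the upper half-plane and $D^+=\{\zeta\in\Pi:|\zeta|<2\}$.

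\smallskip
\noindent\textbf{Step 1. A building block.} The function $\varphi(\zeta)=\exp(i\arcsin\zeta)$ maps $\Pi$ conformally onto the right half of $\D$. It satisfies $|\varphi|=1$ on $[-1,1]$, $|\varphi|<1$ on the rest of $\overline\Pi$, $\varphi(\infty)=0$, and $|\varphi(x)|\le1/|x|$ for real $|x|\ge1$. Also $|\varphi'/\varphi|=|1-\zeta^2|^{-1/2}$.

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ for $|\zeta|\le3/2$, and $\chi=0$ for $|\zeta|\ge2$. Given $\theta,\rho\in(0,1)$ and an even integer $\nu>0$, define
$$P=\theta F(\rho\varphi^\nu),\qquad W=\theta w(\rho\varphi^\nu),\qquad h=Pe^P,\qquad L=e^{\varepsilon\theta w(\rho)}\ge1,$$
$$E=\chi P+\varepsilon W,\qquad g=-\alpha\log(3+\zeta)+E .$$
These functions are continuous up to the real axis, and $E$ and $h$ are bounded. We claim that for all large $\nu$:
\begin{enumerate}
\item[(a)] $E=0$ outside $D^+$, $g$ is $K$-quasiregular in $D^+$, and $\int_{D^+}J_g<\infty$;
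\item[(b)] $|\operatorname{Im}e^g|\le e+2L|h|$ in $D^+$;
\item[(c)] $\int_\R|h|^pdx\le C(p)\theta^p$ and $\int_{-1}^1|e^g|^pdx\ge L^p/4$.
\end{enumerate}

As $\nu\to\infty$, the support of $W$ shrinks to $[-1,1]$, and $\chi P\to0$ in $C^1$ on $\overline\Pi\cap\{3/2\le|\zeta|\le2\}$. So for large $\nu$, $g$ is $K$-quasiregular on the latter set. For $|\zeta|<3/2$, the function $G=-\alpha\log(3+\zeta)+P$ is holomorphic. Wherever $\nabla W\ne0$, Lemma \ref{L3} gives $|\nabla W|\le|P'|$ and $|P'|\ge5\theta\nu$. Hence $|\nabla W|\le2|G'|$ if $\theta\nu\ge1$, and \eqref{pert} applies. The integral in (a) is finite because $\varphi^\nu$ has finite Dirichlet integral. This proves (a).

Note that $|e^P|\le e+|h|$ and $|3+\zeta|\ge1$ in $D^+$. Where $W=0$, it follows that $|e^g|\le\max\{1,|e^P|\}\le e+|h|$. Where $W>0$, for large $\nu$ we have $\chi=1$ and $\alpha|\arg(3+\zeta)|\le1/L$. There,
$$|\operatorname{Im}e^g|\le|e^g||\operatorname{Im}g|\le L|e^P|\big(1/L+|P|\big)\le e+2L|h| .$$
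This proves (b).

The substitution $x=\sin t$ and Lemma \ref{L3} give
$$\int_{-1}^1|h|^pdx\le\pi\theta^p\int_{\mathbf S^1}|F(\rho\zeta)|^pe^{p|F(\rho\zeta)|}d\sigma(\zeta)\le C(p)\theta^p .$$
For real $|x|\ge1$ we have $|h(x)|\le C(\theta,\rho)|x|^{-\nu}$, so the rest of the integral tends to $0$ as $\nu\to\infty$. On $[-1,1]$ we have $|e^g|^p\ge L^p|e^P|^p/4$. By Fej\'er's lemma on rapidly oscillating periodic functions, and by subharmonicity,
$$\lim_{\nu\to\infty}\int_{-1}^1|e^P|^pdx=2\int_{\mathbf S^1}|e^{\theta F(\rho\zeta)}|^pd\sigma(\zeta)\ge2 .$$
This proves (c).

\smallskip
\noindent\textbf{Step 2. Gluing.} For $m\ge1$, take $\theta_m=2^{-m}$. Choose $\rho_m$ so that the numbers $L_m$ increase and $L_m\ge2^m$, and then choose $\nu_m$ so that (a)--(c) hold. Denote the resulting functions by $E_m,g_m,h_m$. Put
$$D_m=\int_{D^+}J_{g_m},\qquad c_m=\inf_{D^+}|e^{g_m}|>0 .$$
We next choose $t_1<1/5$ and $t_{m+1}<t_m/5$, decreasing so fast that two conditions hold. First, with $A_m=t_m^{-\alpha}/L_m$, the numbers $c_mA_m$ increase to infinity and
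\begin{equation}\label{psi}
\psi(c_mA_m)\ge1+D_1+\cdots+D_m .
\end{equation}
Second, with $I_m=[-\log(5t_m),-\log t_m]$, the function
$$b(s)=\max_m\big(-p\log L_m-\varepsilon\operatorname{dist}(s,I_m)\big)$$
equals $-p\log L_m$ on $I_m$ for every $m$. This function is $\varepsilon$-Lipschitz, and $\int_\R e^{b}ds\le C\sum_m L_m^{-p}<\infty$.

Identify $\D$ with $\Pi$ by $\xi=i(1-z)/(1+z)$, so that $d\sigma=dx/(\pi(1+x^2))$ on the boundary. With $\zeta_m=\xi/t_m-3$, define
$$f^0=i\exp\big(\alpha b(-\log|\xi|)-\alpha\log\xi\big),\qquad f=f^0\exp\Big(\sum_mE_m(\zeta_m)\Big).$$
In the coordinate $s+iy=-\log\xi$, the exponent in $f^0$ is $\alpha(s+b(s)+iy)$. Hence $f^0$ is $K$-quasiconformal. The sets $\Omega_m=\{\xi:\zeta_m\in D^+\}$ are disjoint, $f=f^0$ outside their union, and $f=iA_me^{g_m(\zeta_m)}$ on $\Omega_m$. By (a), $f$ is $K$-quasiregular.

On $\Omega_m$ we have $|f|\ge c_mA_m$ and $J_f=|f|^2J_{g_m\circ\zeta_m}$. Therefore
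$$v_f(R)\le1+\sum_{m:\ c_mA_m<R}D_m,$$
and \eqref{psi} gives $v_f(R)\le\psi(R)$ for $R>c_1A_1$.

\smallskip
\noindent\textbf{Step 3. The integral means.} The quantity $|f^0|^p=e^{s+b(s)}$ decreases with $|\xi|$, and $|\xi|\ge|t|/(2\pi)$ for $z=re^{it}$, $|t|\le\pi$. Hence $\|f^0\|_p^p\le C\int_\R e^bds<\infty$. On $\Omega_m$ we have $A_m\le5|f^0|$, so (b) gives
$$|f_1|\le5e|f^0|+2A_mL_m|h_m(\zeta_m)| .$$
The function $h_m\circ\zeta_m$ is bounded and holomorphic, so its integral means are dominated by its boundary integral. Using (c) and $t_mA_m^pL_m^p=1$, we obtain
$$\|f_1\|_p^p\le C\|f^0\|_p^p+C\sum_mA_m^pL_m^p\,t_m\theta_m^p<\infty .$$
On the other hand, (c) gives $\int_{2t_m}^{4t_m}|f|^pdx\ge t_mA_m^pL_m^p/4=1/4$ for every $m$. By Fatou's lemma, $f\notin\HH^p$. \qed

\subsection*{Proof of Theorem \ref{T3}$(\mathscr B_3)$}
We give $\mathbf B^3$ its hyperbolic metric and measure all derivatives in this metric, which does not affect the dilatation. Let $d=d(x)$ be the hyperbolic distance from $0$ to $x$.

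\smallskip
\noindent\textbf{Step 1. An equivariant mapping.} We use the classical relation between the cube and the right-angled dodecahedron (see \cite[Chapter 13]{Th}). In the cube $[-1,1]^3$, cut the faces $y_1=\pm1$ along $y_2=0$, the faces $y_2=\pm1$ along $y_3=0$, and the faces $y_3=\pm1$ along $y_1=0$. With the midpoints of the edges counted as vertices, the twelve half-faces are pentagons arranged as the faces of a dodecahedron. Let $\mathcal D\subset\mathbf B^3$ be the regular right-angled hyperbolic dodecahedron. Barycentric subdivision in the Klein model gives a sense-preserving bi-Lipschitz mapping $\phi:\mathcal D\to[-1,1]^3$ which takes faces onto half-faces.

The reflections in the faces of $\mathcal D$ generate a group $\Gamma$ with fundamental domain $\mathcal D$. Its defining relations say that these generators are involutions, and that those of adjacent faces commute. Adjacent half-faces lie in equal or perpendicular planes. Hence, by sending each generator to the reflection in the plane of the corresponding half-face, we obtain a homomorphism $\Theta$ from $\Gamma$ to the reflection group of the cube. Define
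$$H(\gamma x)=\Theta(\gamma)\phi(x),\qquad x\in\mathcal D,\ \gamma\in\Gamma .$$
This is well defined, since the stabilizer of $x$ is generated by the reflections in the faces through $x$. Also $\gamma$ and $\Theta(\gamma)$ preserve or reverse orientation together. So $H:\mathbf B^3\to\R^3$ is Lipschitz, $J_H>0$ almost everywhere, and the singular values of $DH$ lie almost everywhere in a fixed interval $[c,1/c]$.

\smallskip
\noindent\textbf{Step 2. The means of $H$.} We show that for every $p<\infty$,
\begin{equation}\label{sqrt}
M_p(r,H)\le C(p)(1+d)^{1/2},\quad\text{where }d=d(re_1).
\end{equation}
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of finite index such that $\Theta(\Gamma_0)$ consists of translations. For each $j$, the constants $H_j\circ\gamma-H_j$, $\gamma\in\Gamma_0$, define a real cohomology class of the closed manifold $\mathbf B^3/\Gamma_0$. Represent it by a harmonic $1$-form, and let $u$ be a primitive of the lift of this form. Then $u$ is harmonic for the hyperbolic metric and has bounded gradient. The difference $H_j-u$ is $\Gamma_0$-invariant, hence bounded.

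We now argue as for Bloch functions in the disk. Let $\mu_k(t)$ be the mean of $u^{2k}$ over the sphere $d=t$. The hyperbolic Laplacian of $u^{2k}$ is at most $C_ku^{2k-2}$, so Green's formula gives
$$\mu_k'(t)\le\frac{C_k}{\sinh^2t}\int_0^t\mu_{k-1}(s)\sinh^2s\,ds\le C_k\max_{s\le t}\mu_{k-1}(s).$$
By induction, $\mu_k(t)\le C_k(1+t)^k$. This proves \eqref{sqrt}.

\smallskip
\noindent\textbf{Step 3. Adding the drift.} Let $\varepsilon=c/4$ and $g=H+2\varepsilon d\,e_3$. Since $|Dg-DH|\le c/2$, the mapping $g$ is quasiregular. The radial mapping $y\mapsto y(1+|y|^2)^{-1/4}$ is quasiconformal in $\R^3$, so
$$f=g\,(1+|g|^2)^{-1/4}$$
is quasiregular as well. Note that $g_1=H_1$. If $|H|\le\varepsilon d$, then $|g|\ge\varepsilon d$, and so $|f_1|\le|H|(\varepsilon d)^{-1/2}$. If $|H|>\varepsilon d$, then $|f_1|\le|H|^{1/2}\le|H|(\varepsilon d)^{-1/2}$. By \eqref{sqrt}, $f_1\in\HH^p$ for every $p<\infty$.

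Finally, \eqref{sqrt} and Chebyshev's inequality show that $|H(r\zeta)|\le\varepsilon d$ on a set of $\zeta$ whose measure tends to $1$ as $r\to1$. On this set, $|f(r\zeta)|\ge\frac12(\varepsilon d)^{1/2}$ once $\varepsilon d\ge1$. Hence $M_q(r,f)\to\infty$ for every $q>0$. \qed

\begin{thebibliography}{99}
\bibitem{AC} T. Adamowicz and I. Caama\~no, Hardy spaces and quasiregular mappings: averaged derivatives and the BMO case, arXiv:2605.13655.
\bibitem{AK} K. Astala and P. Koskela, $H^p$-theory for quasiconformal mappings, \emph{Pure Appl. Math. Q.} 7 (2011), 19--50.
\bibitem{Bu} D. L. Burkholder, Differential subordination of harmonic functions and martingales, Lecture Notes in Math. 1384, Springer, 1989, 1--23.
\bibitem{CCHLW} J. Chen, S. Chen, M. Huang, Q. Li and X. Wang, The Riesz conjugate function problem for quasiconformal mappings, arXiv:2612.28084.
\bibitem{CHWX} S. Chen, M. Huang, X. Wang and J. Xiao, Sharp Riesz conjugate functions theorems for quasiregular mappings, arXiv:2310.15452.
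\bibitem{Es} M. Ess\'en, A superharmonic proof of the M. Riesz conjugate function theorem, \emph{Ark. Mat.} 22 (1984), 241--249.
\bibitem{GHP} P. Goldstein, P. Haj\l asz and M. R. Pakzad, Finite distortion Sobolev mappings between manifolds are continuous, \emph{Int. Math. Res. Not.} (2019), 4370--4391.
\bibitem{Ha} W. K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge Univ. Press, 1994.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.
\bibitem{IN} T. Iwaniec and C. A. Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 267--282.
\bibitem{Ka} D. Kalaj, Riesz and Kolmogorov inequality for harmonic quasiregular mappings, arXiv:2310.12643.
\bibitem{LZ} J. Liu and J.-F. Zhu, Riesz conjugate functions theorem for harmonic quasiconformal mappings, \emph{Adv. Math.} 434 (2023), 109321.
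\bibitem{MS} O. Martio and J. Sarvas, Injectivity theorems in plane and space, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 4 (1978/79), 383--401.
\bibitem{Mi} R. Miniowitz, Distortion theorems for quasiregular mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 4 (1978/79), 63--74.
\bibitem{Ri} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.
\bibitem{Rie} M. Riesz, Sur les fonctions conjugu\'ees, \emph{Math. Z.} 27 (1928), 218--244.
\bibitem{Th} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge Univ. Press, 1959.
\end{thebibliography}

\end{document}
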